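\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[width=16cm,height=24cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp polynomial cotype and Helson type inequalities\\ for vector-valued Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Banach space of cotype $q$, every symmetric weighted $\ell_q$ estimate for Fourier coefficients on $\T^m$ extends to the infinite torus, where it controls all monomials involving $m$ variables, whatever their degree. We prove this with the optimal constant. We deduce the polynomial cotype inequality of Carando, Marceca and Sevilla-Peris with asymptotically sharp constants, and we find the best bound in degree two. For Dirichlet series we reduce Hausdorff-Young inequalities with multiplicative weights to one variable, and we characterize cotype $q$ by a version of Helson's inequality.
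\end{abstract}

\section{Introduction}

The Hardy spaces $\HH_p$ of Dirichlet series go back to \cite{HLS} for $p=2$ and to \cite{Ba} in general. When $p\ne2$ the moduli of the coefficients do not determine the norm, and one looks for one-sided estimates. A basic one is Helson's inequality \cite{He}
\begin{equation}\label{helson}
\sum_{n=1}^\infty\frac{|a_n|^2}{d(n)}\le\Big\|\sum a_nn^{-s}\Big\|_{\HH_1}^2,
\end{equation}
where $d(n)$ is the number of divisors of $n$. Its proof iterates an inequality on the circle, and relies on that inequality having constant one.

For coefficients in a Banach space $X$ the natural hypothesis is cotype $q$, which offers no contractive inequality to iterate. Nevertheless, extending results of \cite{CDS}, Carando, Marceca and Sevilla-Peris \cite[Theorem~3.1]{CMS} proved that cotype $q$ implies
\begin{equation}\label{old}
\sum_{|\alpha|\le m}\|x_\alpha\|^q\le K^m\int_{\T^n}\Big\|\sum_{|\alpha|\le m}x_\alpha z^\alpha\Big\|^q dz,
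\end{equation}
with $K$ independent of $m$ and $n$. They deduced \cite[Theorem~3.5]{CMS} that for some $r>0$
\begin{equation}\label{oldHY}
\sum_{n=1}^\infty r^{\Omega(n)}\|a_n\|^q\le C\Big\|\sum a_nn^{-s}\Big\|_{\HH_p(X)}^q,
\end{equation}
where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. If $c$ is the best constant in \eqref{old} for $m=1$, their proof gives a $K$ which is a large multiple of $c^2$. Also, along the powers $2^k$ the weight in \eqref{oldHY} decays exponentially in $k$, while the weight in \eqref{helson} is $1/(k+1)$. We know of no later improvement of either estimate for general spaces of cotype $q$.

Our main result, Theorem~\ref{main}, shows that cotype has to be used only once for each variable of a monomial, regardless of the exponents. Passing from $\T^m$ to the monomials on $\T^\infty$ with $m$ variables costs the factor $\frac{m^m}{m!}c^m$, and $\frac{m^m}{m!}$ is optimal for every $m$ and $q$. It follows that \eqref{old} holds with
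\[
K=1+ec,
\]
and $e$ cannot be replaced by a smaller number. One could hope that $\frac{m^m}{m!}c^m$ itself is a valid constant in \eqref{old}. We disprove this: for $m=2$ the best bound depending only on $c$ is exactly $2c^2+c$ (Corollary~\ref{poly} and Theorem~\ref{sharp}).

For Dirichlet series and $1\le p\le q$, Theorem~\ref{weights} determines the multiplicative weights, depending only on the exponents of the primes, that may replace $r^{\Omega(n)}$ in \eqref{oldHY}. Up to a fixed factor for each distinct prime divisor, they are those which work in one variable. In particular, $X$ has cotype $q$ if and only if it satisfies a Helson inequality with weight $d(n)^{-\gamma}$ for some $\gamma$. We find the asymptotically sharp ranges of $\gamma$ and $r$, and give the corresponding reduction for type. We do not decide whether $K=ec$ is always possible, or whether Theorem~\ref{weights} holds for $p>q$. The Walsh version of \eqref{old} is not considered here.

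The proof of Theorem~\ref{main} starts from a random partition of the variables. This idea is not new. It underlies a combinatorial identity of Rzeszut and Wojciechowski \cite{RW}, used in \cite{CMS}, and the decoupling in partitions of \cite{CMS2}, from which our upper bound for tetrahedral polynomials follows readily. Random partitions also appear in \cite{DGMMM}, in a scalar Bohnenblust-Hille inequality governed by the number of variables in each monomial; there the exponents are bounded and the constant depends on the bound. What we add is a way to treat all exponents at once without any loss, together with the examples showing optimality.

\section{Definitions and first results}

Banach spaces are complex and nonzero, $2\le q<\infty$, and $[n]=\{1,\dots,n\}$. Tori carry their normalized Haar measure, and $\|f\|_p$ is the norm of $f$ in $L_p(\T^n,X)$. Polynomials are always analytic. For $p<\infty$, the space $H_p(\T^\infty,X)$ is the closure of the polynomials in $L_p(\T^\infty,X)$. Writing $n=\prod_i\mathfrak p_i^{\alpha_i}$, where $\mathfrak p_i$ is the $i$th prime, and $a_n=\hat f(\alpha)$, Bohr's transform identifies it isometrically with the space $\HH_p(X)$ of Dirichlet series (see \cite{DGMS}). The number of nonzero entries of $\alpha$ is denoted by $\omega(\alpha)$ or $\omega(n)$. Thus $\Omega(n)=|\alpha|=\sum\alpha_i$ and $d(n)=\prod(\alpha_i+1)$.

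For $1\le p\le q$, let $c_{q,p}(X)$ be the least $c\in[1,\infty]$ such that
\begin{equation}\label{cotype}
\sum_i\|x_i\|^q\le c\,\Big\|\sum_ix_iz_i\Big\|_p^q
\end{equation}
for all finite families in $X$. By Kahane's inequality, this is finite for one $p$ if and only if it is finite for all, and then $X$ has \emph{cotype} $q$. In the notation of \cite{CMS}, $c_{q,q}(X)=C_q(X)^q$. This is also the best constant in \eqref{old} for $m=1$, since a constant term can be multiplied by a new variable.

Let $\N=\{1,2,\dots\}$ and let $W:\N^m\to[0,\infty)$ be symmetric. If $\omega(\alpha)=m$, we write $W(\alpha)$ for the value of $W$ at the nonzero entries of $\alpha$. Let $M_p(W,X)$ be the least $M\in[0,\infty]$ such that every $X$-valued polynomial $g$ in $m$ variables satisfies
\begin{equation}\label{local}
\sum_{k\in\N^m}W(k)\|\hat g(k)\|^q\le M\|g\|_p^q .
\end{equation}
When $m=1$ the weight is a sequence $w=(w_k)_{k\ge1}$. We shall use Minkowski's inequality in the form
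\begin{equation}\label{mink}
\sum_k\|h_k\|_p^q\le\Big\|\Big(\sum_k|h_k|^q\Big)^{1/q}\Big\|_p^q\qquad(p\le q).
\end{equation}
The next lemma is the usual iteration argument, as in \cite{He}.

\begin{lemma}\label{basic}
Let $X$ be a Banach space and $1\le p\le q$.
\begin{enumerate}
\item $M_p(W,X)\le\sum_kW(k)$.
\item If $W(k)=w_{k_1}\cdots w_{k_m}$, then $M_p(W,X)\le M_p(w,X)^m$.
\item If $B_1,\dots,B_m\subseteq[n]$ are disjoint, then
\[
\sum_{i\in B_1\times\dots\times B_m}\|x_i\|^q\le c_{q,p}(X)^m\Big\|\sum_{i\in B_1\times\dots\times B_m}x_iz_{i_1}\cdots z_{i_m}\Big\|_p^q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\|\hat g(k)\|\le\|g\|_p$. For (b), let $M=M_p(w,X)$ and write $g=\sum_kg_k(\zeta')\zeta_m^k$, where $\zeta'\in\T^{m-1}$. By induction and \eqref{mink}, the left-hand side of \eqref{local} is at most
\[
M^{m-1}\sum_{k\ge1}w_k\|g_k\|_p^q\le M^{m-1}\Big(\int_{\T^{m-1}}\Big(\sum_{k\ge1}w_k\|g_k(\zeta')\|^q\Big)^{p/q}d\zeta'\Big)^{q/p}\le M^m\|g\|_p^q .
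\]
The same induction gives (c), expanding in the variables of $B_m$ and using \eqref{cotype} in the last step.
\end{proof}

\section{Cotype, type and weighted inequalities}

\subsection{Polynomial cotype with sharp constants}

\begin{theorem}\label{main}
Let $X$ have cotype $q$, let $1\le p\le q$ and let $W:\N^m\to[0,\infty)$ be symmetric. Then every $f\in H_p(\T^\infty,X)$ satisfies
\begin{equation}\label{mainineq}
\sum_{\omega(\alpha)=m}W(\alpha)\|\hat f(\alpha)\|^q\le\frac{m^m}{m!}\,c_{q,p}(X)^m\,M_p(W,X)\,\|f\|_p^q .
\end{equation}
\end{theorem}

The proof is in Section~\ref{secproof}. No assumption is made on the degree of $f$. Since $m^m/m!\le e^{m-1}$, we obtain the following form of \eqref{old}.

\begin{corollary}\label{poly}
Let $X$ have cotype $q$, let $1\le p\le q$ and $c=c_{q,p}(X)$. Every polynomial $P=\sum x_\alpha z^\alpha$ of degree at most $m$, with $m\ge1$, satisfies
\begin{equation}\label{polyineq}
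\sum_\alpha\|x_\alpha\|^q\le\Big(\sum_{j=1}^m\binom{m-1}{j-1}\frac{j^j}{j!}\,c^j\Big)\|P\|_p^q\le c\,(1+ec)^{m-1}\|P\|_p^q .
\end{equation}
If no monomial of $P$ involves more than $J$ variables, the constant may be taken to be $\sum_{j=0}^J\binom mj(ec)^j$, which grows only polynomially in $m$.
\end{corollary}

\begin{proof}
The $m$-homogeneous polynomial $z_0^mP(z/z_0)$ has the same coefficients and norm as $P$. For each $j\le m$, apply to it Theorem~\ref{main} and Lemma~\ref{basic}(a), with $W$ the indicator of the $\binom{m-1}{j-1}$ points $k\in\N^j$ with $|k|=m$. Adding over $j$ gives \eqref{polyineq}. For the last assertion, argue with $P$ itself and the $\binom mj$ points with $|k|\le m$, and use $\|x_0\|\le\|P\|_p$.
\end{proof}

The lower bounds, proved in Section~\ref{secsharp}, hold with the largest cotype constant $c_{q,1}$ and the largest norm $\|P\|_\infty$. They therefore apply to every $p$.

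\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item Given $2\le q<\infty$ and $0<\eps<1$, there is a space $X$ with $1/\eps\le c=c_{q,1}(X)<\infty$ such that, for every $m$, some nonzero $m$-homogeneous polynomial $P=\sum x_\alpha z^\alpha$ satisfies
\[
\sum_\alpha\|x_\alpha\|^q\ge\frac{m^m}{m!}\big((1-\eps)c\big)^m\|P\|_\infty^q .
\]
\item Given $c\ge1$ and $\eta>0$, there are $q<\infty$, a space $X$ with $c_{q,1}(X)\le c+\eta$ and a nonzero $2$-homogeneous polynomial $P=\sum x_\alpha z^\alpha$ such that
\[
\sum_\alpha\|x_\alpha\|^q\ge(2c^2+c-\eta)\|P\|_\infty^q .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Fix $m$. In (a), the monomials with fewer than $m$ variables contribute $O_m(c^{m-1})\|P\|_\infty^q$, by the proof of Corollary~\ref{poly}. Take for $W$ the indicator of $(1,\dots,1)$, so that $M_p(W,X)=1$, and let $\eps\to0$. We see that $m^m/m!$ cannot be lowered in \eqref{mainineq} for any $m$, $p$ or $q$. Letting $m\to\infty$ first shows that \eqref{old} does not hold in general with $K=A+Bc$ if $B<e$, whatever the constant $A$.

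For $m=2$ the first constant in \eqref{polyineq} is $2c^2+c$. By (b), no smaller function of $c$ works for all $q$. In particular the constant $\frac{m^m}{m!}c^m$, which is valid for tetrahedral $m$-homogeneous polynomials, fails for general ones.
\end{remark}

\paragraph{Structure of the proof.}
We split the variables at random into $m$ blocks and rotate each block by its own parameter. This gives a function on $\T^m$, to which \eqref{local} applies. Its $k$th coefficient is homogeneous of degree $k_l$ in the $l$th block. An average over roots of unity then keeps only the monomials with one variable from each block. What remains is distributed like an $m$-linear form, so $m$ applications of cotype suffice however large the $k_l$ are. The only other loss is the probability $m!/m^m$ that $m$ given variables fall into different blocks.

\subsection{Hausdorff-Young and Helson inequalities}

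Given a sequence $w=(w_k)_{k\ge1}$ and $n=\prod\mathfrak p_i^{\alpha_i}$, put $w(n)=\prod_{\alpha_i\ne0}w_{\alpha_i}$.

\begin{theorem}\label{weights}
Let $X$ be a Banach space, $1\le p\le q$, and let $w$ be nonnegative and not identically zero. The following are equivalent:
\begin{enumerate}
\item $X$ has cotype $q$ and $M_p(w,X)<\infty$;
\item there are $r,C>0$ such that every $D=\sum a_nn^{-s}\in\HH_p(X)$ satisfies
\[
\sum_{n=1}^\infty r^{\omega(n)}w(n)\|a_n\|^q\le C\|D\|_{\HH_p(X)}^q .
\]
\end{enumerate}
In that case (b) holds whenever $\rho=e\,r\,c_{q,p}(X)M_p(w,X)<1$, with $C=1/(1-\rho)$.
\end{theorem}

\begin{proof}
Assume (a). By Theorem~\ref{main} and Lemma~\ref{basic}(b), the terms with $\omega(n)=m$ add up to at most $\rho^m\|D\|^q_{\HH_p(X)}$. This is also true for $m=0$, and we sum over $m$.

Assume (b). Functions of $z_1$ alone show that $M_p(w,X)\le C/r$. Choose $k$ with $w_k>0$. Since $\sum x_iz_i^k$ is distributed like $\sum x_iz_i$, we also get $c_{q,p}(X)\le C/(rw_k)$.
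\end{proof}

This identifies the weights that are guaranteed by cotype alone.

\begin{corollary}
Statement (b) of Theorem~\ref{weights} holds for every space of cotype $q$ if and only if $\sum_kw_k<\infty$.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{basic}(a). For necessity, let $X$ be the quotient of $L_1(\T)$ by the functions $h$ with $\hat h(k)=0$ for all $k\ge0$. It is isometric to $L_1/H_1$, which has cotype $2$, and hence cotype $q$, by a theorem of Bourgain \cite{Bo}. For $k\ge0$ the class $[u^k]$ has norm one. If $F_N$ is the Fej\'er kernel, the polynomial
\[
g(\zeta)=[F_N(\zeta\,\cdot)]=\sum_{k=0}^N\Big(1-\frac k{N+1}\Big)[u^k]\,\zeta^k
\]
has $\|g\|_\infty\le1$. Letting $N\to\infty$ in \eqref{local} gives $\sum w_k\le M_p(w,X)$.
\end{proof}

\begin{corollary}\label{corhelson}
Let $1\le p\le q$. A Banach space $X$ has cotype $q$ if and only if there are $\gamma,C>0$ such that every $D=\sum a_nn^{-s}\in\HH_p(X)$ satisfies
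\begin{equation}\label{vhelson}
\sum_{n=1}^\infty\frac{\|a_n\|^q}{d(n)^\gamma}\le C\|D\|_{\HH_p(X)}^q .
\end{equation}
With $c=c_{q,p}(X)$, inequality \eqref{vhelson} holds whenever $\sum_{k\ge2}k^{-\gamma}<1/(ec)$, and \eqref{oldHY} holds whenever $r<1/(1+ec)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{weights} and Lemma~\ref{basic}(a) to $w_k=(k+1)^{-\gamma}$ and to $w_k=r^k$. In both cases $ec\sum w_k<1$, so the factor raised to $\omega(n)$ may be taken equal to $1$.
\end{proof}

\begin{remark}
Since $d(n)\le2^{\Omega(n)}$ and $d(n)=O(n^\delta)$ for every $\delta>0$, inequality \eqref{vhelson} contains both \eqref{oldHY} and the estimate with weight $n^{-\delta}$ of \cite[Corollary~3.6]{CMS}. As $c\to\infty$, the conditions of Corollary~\ref{corhelson} read $2^\gamma>(1+o(1))ec$ and $1/r>(1+o(1))ec$. Both are sharp, because the spaces of Theorem~\ref{sharp}(a) force $2^\gamma\ge(1-\eps)ec$ and $1/r\ge(1-\eps)ec$.

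Many spaces allow more. Hardy's inequality $\sum\|\hat g(k)\|/(k+1)\le C\|g\|_1$ holds for polynomials with values in $L_1$, in the trace class, or, by a result of Bourgain, in any space of nontrivial type (see \cite{BP}). It gives $M_1(w,X)<\infty$ for $w_k=1/(k+1)$. If such a space has cotype $q$, then Theorem~\ref{weights} holds with $p=1$ and the weight $r^{\omega(n)}/d(n)$.
\end{remark}

\subsection{Spaces with type}

Let $1<p\le2$ and $p\le t<\infty$, and let $p'$ be the conjugate exponent of $p$. A space $X$ has \emph{type} $p$ if there is $T$ with $\|\sum x_iz_i\|_t\le T(\sum\|x_i\|^p)^{1/p}$ for all finite families.

\begin{theorem}\label{type}
Let $X$ and $T$ be as above and let $W:\N^m\to(0,\infty)$ be symmetric. Suppose that $\|\sum_{k\in\N^m}y_k\zeta^k\|_t\le M(\sum W(k)\|y_k\|^p)^{1/p}$ for all finite families in $X$. Then, for all finite families $(x_\alpha)$,
\[
\Big\|\sum_{\omega(\alpha)=m}x_\alpha z^\alpha\Big\|_t\le\Big(\frac{m^m}{m!}\Big)^{1/p'}T^mM\Big(\sum_{\omega(\alpha)=m}W(\alpha)\|x_\alpha\|^p\Big)^{1/p}.
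\]
\end{theorem}

For $W(k)=\prod(k_l+1)^\gamma$, H\"older's inequality allows $M=(\sum_{k\ge2}k^{-\gamma p'/p})^{m/p'}$. Summing over $m$, we find that Dirichlet polynomials satisfy
\[
\Big\|\sum a_nn^{-s}\Big\|_{\HH_t(X)}\le C\Big(\sum_nd(n)^\gamma\|a_n\|^p\Big)^{1/p}\qquad\text{whenever}\quad eT^{p'}\sum_{k\ge2}k^{-\gamma p'/p}<1 .
\]
This strengthens the estimate with weight $R^{\Omega(n)}$ in \cite[Theorem~3.7]{CMS}.

\section{Proof of Theorems~\ref{main} and~\ref{type}}\label{secproof}

Let $f=\sum x_\alpha z^\alpha$ be a polynomial in $n$ variables. Given a map $\chi:[n]\to[m]$, put $B_l=\chi^{-1}(l)$. For $k\in\N_0^m$, let $f_{\chi,k}$ consist of the terms of $f$ with $\sum_{i\in B_l}\alpha_i=k_l$ for every $l$. Then
\begin{equation}\label{rotate}
f(\zeta_{\chi(1)}z_1,\dots,\zeta_{\chi(n)}z_n)=\sum_{k\in\N_0^m}f_{\chi,k}(z)\,\zeta^k,\qquad\zeta\in\T^m .
\end{equation}
For $k\in\N^m$, let $\Lambda_{\chi,k}$ be the set of those $\alpha$ which, for every $l$, have exactly one nonzero entry in $B_l$, equal to $k_l$. Put $L_{\chi,k}=\sum_{\alpha\in\Lambda_{\chi,k}}x_\alpha z^\alpha$. The sets $\Lambda_{\chi,k}$ are disjoint, and their union is
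\[
\Lambda_\chi=\{\alpha:\ \omega(\alpha)=m\text{ and $\chi$ is injective on the support of }\alpha\}.
\]
If $\chi$ is chosen uniformly at random, every $\alpha$ with $\omega(\alpha)=m$ belongs to $\Lambda_\chi$ with probability $m!/m^m$.

The following lemma uses the familiar extraction of a diagonal by roots of unity (compare \cite{AG}).

\begin{lemma}\label{diag}
For $k\in\N^m$ and $1\le p\le q$,
\[
\sum_{\alpha\in\Lambda_{\chi,k}}\|x_\alpha\|^q\le c_{q,p}(X)^m\|f_{\chi,k}\|_p^q .
\]
\end{lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_n$ be independent, with $\eta_i$ uniformly distributed on the $k_{\chi(i)}$th roots of unity. A monomial survives in $\E f_{\chi,k}(\eta_1z_1,\dots,\eta_nz_n)$ exactly when $k_l$ divides $\alpha_i$ for all $l$ and all $i\in B_l$. Since these $\alpha_i$ add up to $k_l$, this means that $\alpha\in\Lambda_{\chi,k}$. So the average is $L_{\chi,k}$, and $\|L_{\chi,k}\|_p\le\|f_{\chi,k}\|_p$ by rotation invariance.

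The variables $z_i^{k_{\chi(i)}}$ are independent and uniform on $\T$, and $L_{\chi,k}$ is linear in those of each block. Lemma~\ref{basic}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By density we may assume that $f$ is a polynomial. Fix $\chi$ and let $M=M_p(W,X)$. We use \eqref{mink} and then apply \eqref{local} to \eqref{rotate} for each $z$. By rotation invariance,
\[
\sum_{k\in\N^m}W(k)\|f_{\chi,k}\|_p^q\le\Big(\int_{\T^n}\Big(\sum_{k\in\N^m}W(k)\|f_{\chi,k}(z)\|^q\Big)^{p/q}dz\Big)^{q/p}\le M\|f\|_p^q .
\]
As $W$ is symmetric, $W(\alpha)=W(k)$ on $\Lambda_{\chi,k}$. Lemma~\ref{diag} therefore gives
\[
\sum_{\alpha\in\Lambda_\chi}W(\alpha)\|x_\alpha\|^q\le c_{q,p}(X)^mM\|f\|_p^q .
\]
Averaging over $\chi$ yields \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type}]
If all monomials of $f$ have $\omega(\alpha)=m$, then $f=\frac{m^m}{m!}\E_\chi\sum_kL_{\chi,k}$. The rotation in \eqref{rotate} multiplies $L_{\chi,k}$ by $\zeta^k$. Since $t\ge p$, Minkowski's inequality now reads $\|(\sum|h_k|^p)^{1/p}\|_t\le(\sum\|h_k\|_t^p)^{1/p}$. Together with the hypothesis on $M$, it gives
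\[
\Big\|\sum_kL_{\chi,k}\Big\|_t\le M\Big(\sum_kW(k)\|L_{\chi,k}\|_t^p\Big)^{1/p}\le MT^m\Big(\sum_{\alpha\in\Lambda_\chi}W(\alpha)\|x_\alpha\|^p\Big)^{1/p}.
\]
In the last step the type inequality is iterated over the $m$ blocks, as in Lemma~\ref{basic}(c). Averaging over $\chi$ and using the concavity of $x^{1/p}$ produces the factor $(m!/m^m)^{1/p}$, and the result follows.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}

\subsection{The factor $m^m/m!$}

For $2\le t<\infty$ let $X_t=H_t(\T^\infty)^*$, and denote the variable of this torus by $u$. Put
\[
\tau_t=\sup\Big\{\Big\|\sum a_iu_i\Big\|_t:\ \sum|a_i|^{q'}\le1\Big\},
\]
the sums being finite. Khinchin's inequality shows that $\tau_t<\infty$. Moreover $\tau_t\to\infty$ as $t\to\infty$, because $\|n^{-1/q'}(u_1+\dots+u_n)\|_t\to n^{1/q}$ for each $n$.

We first bound the cotype constant. For $h_i\in H_t(\T^\infty)$, Fubini's theorem and Minkowski's inequality give
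\[
\Big\|\sum\bar z_ih_i\Big\|_{L_t(H_t)}\le\tau_t\Big\|\Big(\sum|h_i|^{q'}\Big)^{1/q'}\Big\|_t\le\tau_t\Big(\sum\|h_i\|_t^{q'}\Big)^{1/q'}.
\]
For $x_i\in X_t$ we have $\sum x_i(h_i)=\int\langle\sum z_ix_i,\sum\bar z_jh_j\rangle\,dz$. Hence $(\sum\|x_i\|^q)^{1/q}\le\tau_t\|\sum z_ix_i\|_{t'}$. Let $K_0$ be the absolute constant in Kahane's inequality between the $L_2$ and $L_1$ norms. H\"older's inequality then gives
\begin{equation}\label{upperc}
c_{q,1}(X_t)\le(K_0^{2/t}\tau_t)^q .
\end{equation}

Now choose a linear form $S=\sum a_iu_i$ with $\sum|a_i|^{q'}=1$ and $\|S\|_t\ge(1-1/t)\tau_t$. Let $S_1,\dots,S_m$ be copies of $S$ in disjoint groups of variables. Write $S_1+\dots+S_m=\sum_{i\le N}b_iu_i$, so that $\sum|b_i|^{q'}=m$, and put
\[
Q=\frac{(S_1+\dots+S_m)^m}{m!}=\sum_{|\alpha|=m}\frac{b^\alpha}{\alpha!}u^\alpha .
\]
By the multinomial formula,
\begin{equation}\label{Qcoef}
\sum_\alpha|\hat Q(\alpha)|^{q'}\le\sum_{|\alpha|=m}\frac{|b^\alpha|^{q'}}{\alpha!}=\frac{m^m}{m!}.
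\end{equation}
The arguments of the $S_l$ are uniformly distributed, and independent of each other and of the moduli. The event that all of them lie in $[-1/t,1/t]$ has probability $(\pi t)^{-m}$. On this event the arithmetic-geometric mean inequality gives $|\sum S_l|^m\ge(m\cos(1/t))^m\prod|S_l|$. Therefore
\begin{equation}\label{Qnorm}
\|Q\|_t\ge\frac{m^m}{m!}(\theta_t\tau_t)^m,\qquad\theta_t=(1-1/t)(\pi t)^{-1/t}\cos(1/t).
\end{equation}
Note that $\theta_t\to1$ as $t\to\infty$.

Take $\varphi\in X_t$ of norm one with $\varphi(Q)=\|Q\|_t$. Let $\Pi$ be the natural contractive projection of $H_t(\T^\infty)$ onto the $m$-homogeneous polynomials in $u_1,\dots,u_N$. Define $P:\T^N\to X_t$ by
\[
P(z)(h)=\varphi\big((\Pi h)(z_1u_1,\dots,z_Nu_N)\big)=\sum_{|\alpha|=m}\varphi(u^\alpha)\hat h(\alpha)z^\alpha .
\]
Then $P$ is $m$-homogeneous, $\|P\|_\infty\le1$, and its coefficients satisfy $\|x_\alpha\|\ge|\varphi(u^\alpha)|$. Applying H\"older's inequality to $\|Q\|_t=\sum\hat Q(\alpha)\varphi(u^\alpha)$, and using \eqref{Qcoef} and \eqref{Qnorm}, we obtain
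\[
\sum_\alpha\|x_\alpha\|^q\ge\frac{m^m}{m!}(\theta_t\tau_t)^{qm}.
\]
The case $m=1$ shows that $c_{q,1}(X_t)\to\infty$. In view of \eqref{upperc}, part (a) of Theorem~\ref{sharp} holds for $X=X_t$ with $t$ large.\qed

\subsection{The best bound in degree two}

We start from a norm for which the polynomial below and all its coefficients have norm one. We describe the families of vectors that can matter in \eqref{cotype} as $q\to\infty$, and then perturb the norm to control them. We use two elementary facts. Deleting terms from $\sum z_iy_i$ does not increase the integral of any seminorm. Also, the Euclidean norm satisfies
\begin{equation}\label{strict}
\int_\T\|y+\zeta y'\|_2\,d\zeta>\|y\|_2\qquad\text{if }y'\ne0,
\end{equation}
because the circle $y+\T y'$ does not lie on a ray from the origin.

Fix $c\ge1$ and an integer $n\ge2c$. Let $G$ be the set of multi-indices of degree two in $n$ variables, and $\nu=|G|\ge3$. We view the index of $z_uz_v$ as an edge $uv$ on the vertex set $[n]$, which is a loop if $u=v$. Let
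\[
P(z)=(z^\alpha)_{\alpha\in G}=\sum_{\alpha\in G}\mathbf e_\alpha z^\alpha\in\C^G .
\]
The convex hull of $P(\T^n)$ is compact and balanced, and contains each $\mathbf e_\alpha=\int P(z)\bar z^\alpha dz$. So it is the unit ball of a norm $\|\cdot\|_0$, with $\max_\alpha|x(\alpha)|\le\|x\|_0$ and $\|\mathbf e_\alpha\|_0=1$.

Call a nonempty set $A\subseteq G$ \emph{admissible} if each connected component of the graph $A$ is bipartite or is a single loop. Let $\ell(A)$ be its number of loops and $b(A)$ its number of other edges. Let $v(A)$ be the sum, over the bipartite components, of the number of vertices minus one. Thus $v(A)\le b(A)$. Define
\[
\phi(A)=\begin{cases}
c/n&\text{if $A$ is a single loop},\\
4c^2/n^2&\text{if $A$ is a single edge which is not a loop},\\
\ell(A)/n+4\big(b(A)+(c-1)v(A)\big)/n^2&\text{if }|A|\ge2 .
\end{cases}
\]
Since $4b(A)\le(n-\ell(A))^2$ and $v(A)\le n$, we have $0<\phi(A)\le\kappa$, where $\kappa=1+4c/n\le3$.

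\begin{lemma}\label{split}
There is $\delta\in(0,1)$ with the following property. Let $A_1,\dots,A_N$ be admissible, $N\ge2$. Suppose that $y_1,\dots,y_N\in\C^G$ satisfy
\[
\int_{\T^N}\Big\|\sum z_iy_i\Big\|_0dz\le1\qquad\text{and}\qquad|y_i(\alpha)|\ge1-\delta\quad\text{for all $i$ and all }\alpha\in A_i .
\]
Then the $A_i$ are disjoint, their union $A$ is admissible, and $\sum\phi(A_i)\le c\,\phi(A)$.
\end{lemma}

\begin{proof}
It is enough to treat $\delta=0$. Indeed, $\|y_i\|_0\le1$ and there are finitely many families of sets with $N\le\nu$, so compactness gives a $\delta$ for all of them. The case of pairs then excludes $N>\nu$.

Let $Y(z)=\sum z_iy_i$ and let $Y_\alpha$ be its coordinates. For $\alpha\in A_i$ we have $1\le\int|Y_\alpha|\le\int\|Y\|_0\le1$. By \eqref{strict}, $Y_\alpha(z)=y_i(\alpha)z_i$. It follows that the $A_i$ are disjoint and that $\|Y(z)\|_0=1$ for all $z$.

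Let $\bar A$ be the set of elements of $G$ that are integer combinations of elements of $A$. For fixed $z$, write $Y(z)$ as a convex combination, with positive weights, of points $P(\zeta)$. Each of these $\zeta$ satisfies $\zeta^\alpha=Y_\alpha(z)$ for $\alpha\in A$, because $|Y_\alpha(z)|=1$. Hence $\zeta^\beta=Y_\beta(z)$ for every $\beta\in\bar A$, and $Y_\beta$ is a unimodular multiple of a character of $\T^N$. Being linear in $z$, it is a multiple of a single variable $z_{i(\beta)}$. Moreover, in $\bar A$,
\begin{equation}\label{quad}
\beta_1+\beta_2=\beta_3+\beta_4\quad\Longrightarrow\quad z_{i(\beta_1)}z_{i(\beta_2)}=z_{i(\beta_3)}z_{i(\beta_4)}\quad\text{on }\T^N .
\end{equation}
Taking alternating sums shows that $uv\in\bar A$ whenever $u$ and $v$ are joined in $A$ by a walk of odd length.

In a component of $A$ that is not bipartite, this applies to all vertices $u,v$. By \eqref{quad}, $i(uu)=i(uv)=i(vv)$. So the component lies in one $A_i$, and is therefore a single loop. This proves that $A$ is admissible.

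In a bipartite component with sides $U,V$, all $uv$ with $u\in U$, $v\in V$ belong to $\bar A$. Fix $u_0\in U$ and $v_0\in V$. By \eqref{quad}, $i(uv)$ equals $i(uv_0)$ or $i(u_0v)$. So at most $|U|+|V|-1$ of the sets $A_i$ meet this component. Consequently, at most $v(A)$ of the $A_i$ consist of a single edge which is not a loop.

For such an $A_i$, the number $\phi(A_i)$ exceeds $c\,\ell(A_i)/n+4c\,b(A_i)/n^2$ by $4c(c-1)/n^2$. For every other $A_i$ it does not exceed that quantity, since $v(A_i)\le b(A_i)$. Adding over $i$ gives $\sum\phi(A_i)\le c\,\phi(A)$.
\end{proof}

Fix $0<\eps<1$ and let $\sigma=\delta\eps^\nu/(3\nu)\le1/9$. For admissible $A$, define
\[
N_A(x)=(1-\eps^{|A|})\|x\|_0+\frac{\eps^{|A|}}{|A|}\sum_{\alpha\in A}|x(\alpha)|,\qquad
N_*(x)=(1-\sigma)\|x\|_0+\frac\sigma{\sqrt\nu}\|x\|_2 .
\]
These norms are at most $\|x\|_0$. Let $Z_q$ be $\C^G$ with the norm
\[
\|x\|=\max\Big\{N_*(x),\ \max_A\phi(A)^{1/q}N_A(x)\Big\},
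\]
so that $(1-\sigma)\|x\|_0\le\|x\|\le\kappa^{1/q}\|x\|_0\le2\|x\|_0$. In $Z_q$ we have
\begin{equation}\label{ratio}
\|P\|_\infty^q\le1+\frac{4c}n,\qquad\sum_\alpha\|\mathbf e_\alpha\|^q\ge\sum_\alpha\phi(\{\alpha\})=c+2c^2\Big(1-\frac1n\Big).
\end{equation}

\begin{lemma}\label{limsup}
With $R=\nu\kappa/\min_A\phi(A)$, which does not depend on $\eps$,
\[
\limsup_{q\to\infty}c_{q,1}(Z_q)\le c\,e^{2\sqrt\eps}+R\,e^{-1/\sqrt\eps}.
\]
\end{lemma}

\begin{proof}
Let $Y=\sum z_iy_i$ be a finite sum with $\int\|Y\|_0=1$, and put $\mu=\int\|Y\|$. Then $1-\sigma\le\mu\le2$, $\|y_i\|\le\mu$ and $\|y_i\|_0\le1$. We estimate $\sum\|y_i\|^q$ in terms of $\mu^q$, uniformly in the family.

By compactness there is $\theta>0$, depending only on $n$, such that the two sides of \eqref{strict} differ by at least $\theta$ when $\|y\|_0\le1$ and $1/3\le\|y'\|_0\le1$. Put $\tau=\min\{\sigma,\sigma\theta/(2\sqrt\nu)\}$, and call $i$ \emph{large} if $\|y_i\|>(1-\tau)\mu$. Comparison with the Euclidean norm gives $\sum\|y_i\|^2\le C_n\mu^2$, with $C_n$ depending only on $n$. The indices that are not large thus contribute at most $C_n(1-\tau)^{q-2}\mu^q$, which is negligible as $q\to\infty$. A single large index contributes at most $\mu^q$. So we may assume that there are at least two.

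Every large $j$ has $\|y_j\|_0\ge(1-\sigma)^2/2\ge1/3$. Hence, for large $i$,
\[
\mu\ge\int N_*(Y)\ge N_*(y_i)+\frac{\sigma\theta}{\sqrt\nu}\ge N_*(y_i)+\tau\mu .
\]
Thus $N_*(y_i)<\|y_i\|$, and $\|y_i\|=\phi(A_i)^{1/q}N_{A_i}(y_i)$ for some admissible $A_i$. Put
\[
\rho_i=\frac1{|A_i|}\sum_{\alpha\in A_i}\big(1-|y_i(\alpha)|\big),\qquad\lambda_i=\eps^{|A_i|}\rho_i .
\]
For $q$ large enough, depending only on $n$ and $\eps$,
\[
1-3\sigma\le\kappa^{-1/q}(1-\sigma)^2\le N_{A_i}(y_i)\le1-\lambda_i .
\]
Therefore $\lambda_i\le3\sigma\le1/3$, and $1-|y_i(\alpha)|\le\nu\rho_i\le\delta$ for $\alpha\in A_i$. So Lemma~\ref{split} applies to any two or more large indices. In particular there are at most $\nu$ of them.

Let $I$ be a nonempty set of large indices and $A=\bigcup_{i\in I}A_i$. Since $\int|Y_\alpha|\ge|y_i(\alpha)|$, we have
\begin{equation}\label{mulower}
\mu^q\ge\phi(A)\Big(\int N_A(Y)\Big)^q\ge\phi(A)\Big(1-\eps^{|A|}\max_{i\in I}\rho_i\Big)^q .
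\end{equation}
Let $\lambda$ be the least of the $\lambda_i$. Applied to one index attaining it, \eqref{mulower} gives $\mu^q\ge(1-\lambda)^q\min\phi$. Now take for $I$ the set of large indices with $\lambda_i\le\lambda+1/(q\sqrt\eps)$. Each large $i\notin I$ satisfies
\[
\|y_i\|^q\le\kappa(1-\lambda_i)^q\le\kappa(1-\lambda)^qe^{-1/\sqrt\eps},
\]
so these indices contribute at most $Re^{-1/\sqrt\eps}\mu^q$ in total.

If $|I|=1$, then $I$ contributes at most $\mu^q$. Otherwise $|A|>|A_i|$ for $i\in I$, and so $\eps^{|A|}\rho_i\le\eps\lambda_i\le\lambda+\sqrt\eps/q$. By \eqref{mulower} and $\lambda\le1/2$, we get $\mu^q\ge\phi(A)(1-\lambda)^q(1-2\sqrt\eps/q)^q$. Finally, Lemma~\ref{split} gives
\[
\sum_{i\in I}\|y_i\|^q\le(1-\lambda)^q\sum_{i\in I}\phi(A_i)\le c\,\phi(A)(1-\lambda)^q\le c\Big(1-\frac{2\sqrt\eps}q\Big)^{-q}\mu^q .
\]
Adding the three contributions and letting $q\to\infty$ proves the lemma.
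\end{proof}

Part (b) of Theorem~\ref{sharp} follows from \eqref{ratio} and Lemma~\ref{limsup}, by choosing first $n$ large, then $\eps$ small, and then $q$ large.\qed

\end{document}
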